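\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Elliptic systems with a Carleson condition]{A short proof of $L^p$ Dirichlet solvability for elliptic systems with a small Carleson condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dindo\v{s}, Hwang and Mitrea solved the $L^p$ Dirichlet problem, for $2-\varepsilon<p<\frac{2(n-1)}{n-2}+\varepsilon$, for strongly elliptic systems with drift whose coefficients satisfy a small Carleson condition above a Lipschitz graph of small slope. We give a short, self-contained proof of their theorem. It consists of one local energy inequality, a compactness argument, and the Hardy--Littlewood maximal theorem. Square function estimates, good-$\lambda$ inequalities and extrapolation in $p$ are not needed. All exponents are treated together, and the same hypotheses yield the larger range $2-\varepsilon<p\le\infty$.
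\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The subject of this paper is the Dirichlet problem with $L^p$ data for elliptic systems whose coefficients obey the Carleson condition studied, for scalar equations, in \cite{KP} and \cite{DPP}.

Let $n\ge2$, write points of $\R^n$ as $X=(t,x)\in\R\times\R^{n-1}$, and put
\[
\Omega=\{(t,x):\,t>\phi(x)\},\qquad L=\|\nabla\phi\|_{L^\infty},\qquad \delta(X)=\operatorname{dist}(X,\partial\Omega),
\]
where $\phi$ is a Lipschitz function. For $u:\Omega\to\R^N$ consider
\begin{equation}\label{ES}
\mathcal Lu=\partial_i(A_{ij}\partial_ju)+B_i\partial_iu .
\end{equation}
Repeated indices are summed from $0$ to $n-1$, and $\partial_0=\partial_t$. The $A_{ij}$ and $B_i$ are real $N\times N$ matrices, locally Lipschitz and locally bounded respectively. We abbreviate $(A\xi)_i=A_{ij}\xi_j$ and $B\xi=B_i\xi_i$. The tensor $A$ is \emph{strongly elliptic} with constants $\lambda,\Lambda$ if, at every point,
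\begin{equation}\label{Ell}
A\xi\cdot\xi\ge\lambda|\xi|^2\quad\text{and}\quad|A\xi|\le\Lambda|\xi|\qquad\text{for all }\xi\in\R^{nN}.
\end{equation}

Since systems have neither a maximum principle nor an elliptic measure, much of the scalar theory does not apply to them. Dindo\v{s}, Hwang and Mitrea \cite[Theorem 1.1]{DHM} nevertheless proved Theorem~\ref{T1} below in the range $2-\varepsilon<p<\frac{2(n-1)}{n-2}+\varepsilon$. They first treat $p=2$ by comparing the square function with the nontangential maximal function. The hard direction of this comparison is a good-$\lambda$ inequality, obtained by integrating by parts above a family of stopping-time Lipschitz graphs; see also the appendix of the survey \cite{DP2}. They then reach $p<2$ through sawtooth domains and Muckenhoupt weights, and $p>2$ through Shen's extrapolation theorem \cite{S}.

Later work builds on that argument. Dindo\v{s} \cite{D} solved the Regularity problem and so raised the upper endpoint to $\frac{2(n-1)}{n-3}+\varepsilon$, with all finite $p\ge 2$ allowed when $n\le3$. He also weakened the Carleson condition in the original range. Dindo\v{s}, Li and Pipher \cite{DLP} extrapolated to a range determined by the $p$-ellipticity of $A$.

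We prove the following statement by a different and more direct route. The terminology is explained in Sections~\ref{S2} and~\ref{S3}.

\begin{theorem}\label{T1}
There are $K>0$ and $\varepsilon>0$, depending only on $\lambda,\Lambda,n,N$, with the following property. Let $a\in(0,1/L)$, let $A$ satisfy \eqref{Ell} in $\Omega$, and suppose that
\begin{itemize}
\item[$(i)$] $A_{00}=I$, and $A_{0j}=0$ for $j\ge1$;
\item[$(ii)$] the measure
\[
d\mu(X)=\Big[\Big(\esssup_{B_{\delta(X)/2}(X)}|\nabla A|\Big)^2+\Big(\esssup_{B_{\delta(X)/2}(X)}|B|\Big)^2\Big]\delta(X)\,dX
\]
is Carleson in $\Omega$.
\end{itemize}
If $\max\{L,\|\mu\|_{\mathcal C}\}\le K$, then the $L^p$ Dirichlet problem for $\mathcal L$ is solvable for every $2-\varepsilon<p\le\infty$. The energy solution $u$ with datum $f$ satisfies
\begin{equation}\label{Main}
\|\tilde N_au\|_{L^p(\partial\Omega)}\le C\|f\|_{L^p(\partial\Omega)},\qquad C=C(\lambda,\Lambda,n,N,a,L).
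\end{equation}
\end{theorem}

Here is the idea. Flatten the boundary and fix $q$ slightly below $2$. A single test function shows that $|u|^q$ cannot concentrate near the boundary, except through the datum or the drift. This provides enough compactness to compare $u$ with a solution of a constant coefficient system vanishing on the boundary. It follows that the mean of $|u|^q$ over a Carleson box is halved, up to errors, when the box shrinks by a fixed factor. If $m(x)$ is the supremum of these means over the boxes centered at $x$, we arrive at the pointwise inequality
\[
m\le C\,M(|f|^q)+CK\,Mm,
\]
where $M$ is the Hardy--Littlewood maximal operator. For small $K$ this gives \eqref{Main} for all $p$ at once.

The individual devices have well-known antecedents. The change of variables and the use of $(i)$ to produce an exact $t$-derivative are as in \cite{DHM}. Testing with $t|u|^{q-2}u$ underlies the $p$-adapted square function of \cite{DPP}; for its relation to $p$-ellipticity see \cite{CM,DP1,DLP}. Decay by compactness is a classical method of regularity theory \cite{GM}, and Avellaneda and Lin \cite{AL} used it to obtain Dirichlet estimates for systems in homogenization. David, Li and Mayboroda \cite{DLM} compare positive solutions of scalar equations with Carleson coefficients to constant coefficient solutions, scale by scale. The series of iterated maximal functions is Rubio de Francia's \cite{R}. What we have not found in the literature is the decay estimate for nonzero $L^q$ data, Proposition~\ref{P:decay}, and its use in place of the square function.

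\medskip
\noindent{\it Remark 1.} The case $p=\infty$ is an Agmon--Miranda maximum principle for the averages of $u$. Also, \cite[Lemma 7.1]{DHM} puts a class of inhomogeneous Lam\'e systems into the form required by Theorem~\ref{T1}. The range in \cite[Corollary 1.2]{DHM} therefore becomes $2-\varepsilon<p\le\infty$ as well.

\medskip
\noindent{\it Remark 2.} The equivalence of the square function and the nontangential maximal function for large Carleson norm, \cite[Theorem 1.3]{DHM}, is a separate result. We neither use it nor reprove it.

\medskip
Section~\ref{S2} contains the definitions and the reduction to the half-space. In Section~\ref{S3} we deduce Theorem~\ref{T1} from two local estimates. These are proved in Sections~\ref{S4} and~\ref{S5}, which do not depend on Section~\ref{S3}.

\section{Definitions and background results}\label{S2}

\subsection{Maximal functions}
For $Q=(\phi(x),x)\in\partial\Omega$ let
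\begin{gather*}
\Gamma_a(Q)=\{(t,y):\,a(t-\phi(x))>|y-x|\},\\
\tilde N_au(Q)=\sup_{Y\in\Gamma_a(Q)}\Big(\fint_{B_{\delta(Y)/2}(Y)}|u|^2\Big)^{1/2}.
\end{gather*}
Let $\Delta_r(x)$ be the ball in $\R^{n-1}$ with center $x$ and radius $r$, and let $T_r(x)=(0,r)\times\Delta_r(x)$. The center is omitted when $x=0$. The maximal operator $Mg(x)=\sup_r\fint_{\Delta_r(x)}|g|$ is bounded on $L^\ell(\R^{n-1})$, uniformly in $\ell\in[\ell_0,\infty]$, for each $\ell_0>1$.

For an operator \eqref{ES} on $\R^n_+$ satisfying \eqref{Ell} we fix the exponent
\begin{equation}\label{q}
q=2-\min\Big\{\frac{\lambda}{2\Lambda},\frac1n\Big\}.
\end{equation}
Note that $1<q<2$ and $q\ge\frac{2n}{n+2}$. To a function $v$ with boundary trace $f$ we attach
\begin{gather*}
E_r(x)=\fint_{T_r(x)}|v|^q,\qquad m(x)=\sup_{r>0}E_r(x),\\
H_r(x)=\fint_{\Delta_r(x)}|f|^q+r^{1-n}\int_{T_r(x)}t|B|^2|v|^q\,dX .
\end{gather*}
The quantities $E_r$ and $H_r$ respect the scaling of the system, under which $v(X)$, $A(X)$, $B(X)$ become $v(rX)$, $A(rX)$, $rB(rX)$. Unless stated otherwise, constants depend only on $\lambda,\Lambda,n,N$.

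\subsection{The Carleson measure condition}
A measure $\mu$ in $\Omega$ is Carleson if
\[
\|\mu\|_{\mathcal C}=\sup_{Q\in\partial\Omega,\ r>0}\frac{\mu(\Omega\cap B_r(Q))}{\sigma(\partial\Omega\cap B_r(Q))}<\infty,
\]
where $\sigma$ is surface measure. We use Carleson's inequality \cite[Chapter II, \S2]{St}: for a Carleson measure $\nu$ in $\R^n_+$ and a Borel function $F\ge0$,
\begin{equation}\label{Carl}
\int_{\R^n_+}F\,d\nu\le C_n\|\nu\|_{\mathcal C}\int_{\R^{n-1}}F^*,\qquad F^*(y)=\sup_{|x-y|<t}F(t,x).
\end{equation}
For an operator on $\R^n_+$ the relevant measure is
\begin{equation}\label{nu}
d\nu(X)=\esssup_{B_{t/4}(X)}\big(|\nabla A|+|B|\big)^2\,t\,dX .
\end{equation}

\begin{lemma}\label{L:Car}
If the measure \eqref{nu} is Carleson, then
\begin{gather}
t\big(|\nabla A|+|B|\big)\le C\|\nu\|_{\mathcal C}^{1/2}\quad\text{a.e.,}\label{ptw}\\
H_r(x)\le M(|f|^q)(x)+C\|\nu\|_{\mathcal C}\,Mm(x)\quad\text{for all $x$ and $r$.}\label{Hbound}
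\end{gather}
\end{lemma}

\begin{proof}
If $X$ has height $t$ and $Z=(\tau,z)\in B_{t/5}(X)$, then $\tau\approx t$ and $X\in B_{\tau/4}(Z)$. Hence
\[
t\big(|\nabla A|+|B|\big)^2(X)\le Ct^{-n}\nu(B_{t/5}(X))\quad\text{for a.e. }X,
\]
which gives \eqref{ptw}. Multiplying by $|v(X)|^q$ and using Fubini's theorem, we also get
\[
\int_{T_r(x)}t|B|^2|v|^q\le C\int F\,d\nu,\qquad F(Z)=\chi_{T_{2r}(x)}(Z)\fint_{B_{\tau/4}(Z)}|v|^q .
\]
When $|y-z|<\tau$ we have $B_{\tau/4}(Z)\subset T_{2\tau}(y)$. Thus $F^*\le Cm\chi_{\Delta_{4r}(x)}$, and \eqref{Carl} gives \eqref{Hbound}.
\end{proof}

\subsection{Pullback and reformulation of the system}
The next reduction is standard. It uses the map of Dahlberg, Kenig, Ne\v{c}as and Stein, as in \cite[\S\S2.3--2.4]{DHM}. We include the proof for completeness.

\begin{lemma}\label{L:flat}
Assume \eqref{Ell}, $(i)$ and $(ii)$, and let $L$ be sufficiently small. There are a $2$-bi-Lipschitz map $\rho$ of $\overline{\R^n_+}$ onto $\overline\Omega$, with $\rho(0,x)=(\phi(x),x)$, and an operator $\mathcal L'$ of the form \eqref{ES} on $\R^n_+$, such that for $u\in W^{1,2}_{\rm loc}(\Omega)$
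\[
\mathcal Lu=0\iff\mathcal L'(u\circ\rho)=0 .
\]
The operator $\mathcal L'$ satisfies $(i)$, and \eqref{Ell} with constants $\lambda/2,2\Lambda$. Its measure \eqref{nu} satisfies $\|\nu\|_{\mathcal C}\le C(\|\mu\|_{\mathcal C}+L^2)$.
\end{lemma}

\begin{proof}
Fix $P\in C_0^\infty(\Delta_1)$ with integral $1$, write $P_t(x)=t^{1-n}P(x/t)$, and set
\[
\Phi(t,x)=(P_t*\phi)(x),\qquad\rho(t,x)=(t+\Phi(t,x),x).
\]
Then $|\nabla\Phi|\le CL$. So for small $L$ the map $\rho$ is $(1+CL)$-bi-Lipschitz onto $\overline\Omega$, and it sends $B_{t/4}(X)$ into $B_{\delta(\rho(X))/2}(\rho(X))$.

A derivative of $\Phi$ of order $k\ge2$ has the form $t^{1-k}\Theta_t*\nabla\phi$, where $\Theta\in C_0^\infty(\Delta_1)$ is vector-valued with mean zero. By Plancherel's theorem, applied to $\chi_{\Delta_{2r}(x)}\nabla\phi$,
\[
\int_{T_r(x)}t^{2k-3}|\nabla^k\Phi|^2\le C_kL^2r^{n-1}.
\]
Sobolev's inequality gives
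\[
t\sup_{B_{t/4}(X)}|\nabla^2\Phi|^2\le C\sum_{k=2}^{n+2}t^{2k-3}\fint_{B_{t/2}(X)}|\nabla^k\Phi|^2 .
\]
By Fubini's theorem, the left side is the density of a Carleson measure of norm at most $CL^2$.

Let $J=\det D\rho$ and $R=(D\rho)^{-1}$. In terms of $v=u\circ\rho$, the system has coefficients $\tilde A_{ij}=JR_{ik}R_{jl}\,A_{kl}\circ\rho$ and $\tilde B_j=JR_{jl}\,B_l\circ\rho$. In particular $\tilde A=A\circ\rho+O(L)$, so that $\tilde A_{0j}=\delta_{0j}I+O(L)$. Multiply the system by $\tilde A_{00}^{-1}$ and move this factor inside the divergence. The leading coefficients become $\hat A_{ij}=\tilde A_{00}^{-1}\tilde A_{ij}$, at the cost of a first-order term. Finally, for each $j\ge1$ use the distributional identity
\[
\partial_0(\hat A_{0j}\partial_jv)=\partial_j(\hat A_{0j}\partial_0v)+(\partial_0\hat A_{0j})\partial_jv-(\partial_j\hat A_{0j})\partial_0v
\]
to transfer $\hat A_{0j}$ to the position $(j,0)$. The resulting equivalent system has coefficients $A',B'$ that satisfy $(i)$ and
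\[
|A'-A\circ\rho|\le CL,\qquad|\nabla A'|+|B'|\le C\big(|\nabla A|+|B|\big)\circ\rho+C|\nabla^2\Phi| .
\]
These two bounds give the ellipticity and the Carleson estimate.
\end{proof}

\section{The $L^p$ Dirichlet problem}\label{S3}

Let $\dot W^{1,2}(\Omega)$ consist of the $u\in W^{1,2}_{\rm loc}(\Omega;\R^N)$ with $\nabla u\in L^2(\Omega)$, and let $\dot B^{2,2}_{1/2}(\partial\Omega)$ be the space of their traces. An \emph{energy solution} with datum $f$ is a function $u\in\dot W^{1,2}(\Omega)$ with trace $f$ such that $\mathcal Lu=0$ in the sense of distributions.

\begin{definition}
The $L^p$ Dirichlet problem is solvable if every $f\in L^p(\partial\Omega)\cap\dot B^{2,2}_{1/2}(\partial\Omega)$ is the datum of a unique energy solution $u$, the estimate \eqref{Main} holds with $C$ independent of $f$, and for a.e. $Q\in\partial\Omega$
\begin{equation}\label{limit}
\fint_{B_{\delta(Y)/2}(Y)}u\to f(Q)\quad\text{as }Y\to Q,\ Y\in\Gamma_a(Q).
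\end{equation}
\end{definition}

This is the notion used in \cite{DHM}. For $p<\infty$ the solution operator then extends by density to all of $L^p$.

\begin{proof}[Proof of Theorem~\ref{T1}]
We pass to $\R^n_+$ by Lemma~\ref{L:flat}, and keep the letters $A,B,\lambda,\Lambda$ for the new operator. We write $v=u\circ\rho$ and regard $f$ as a function on $\R^{n-1}$. By taking $K$ small we make $\|\nu\|_{\mathcal C}$ as small as we please, and by \eqref{ptw} the same goes for $t(|\nabla A|+|B|)$.

Hardy's inequality $\|w/t\|_2\le2\|\partial_tw\|_2$ holds for $w\in\dot W^{1,2}(\R^n_+)$ with zero trace. It shows that the form $\int A\nabla v\cdot\nabla w-(B\nabla v)\cdot w$ is bounded for $v\in\dot W^{1,2}$ and such $w$, and that it is coercive on functions with zero trace. The Lax--Milgram lemma therefore gives existence and uniqueness of the energy solution.

Let $q$ be as in \eqref{q} and put $\varepsilon=1-q/2$. Then $\ell_0=(2-\varepsilon)/q>1$. Fix $p\in(2-\varepsilon,\infty]$, and let $b$ bound the norm of $M$ on $L^\ell$ for all $\ell\in[\ell_0,\infty]$.

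\smallskip
\noindent{\it Step 1: a qualitative bound.}
The function $g(y)=\big(\int_0^\infty|\partial_tv(t,y)|^2dt\big)^{1/2}$ lies in $L^2(\R^{n-1})$, and
\begin{equation}\label{ftc}
|v(t,y)-f(y)|\le t^{1/2}g(y)\quad\text{a.e.}
\end{equation}
Hence $E_r(x)\le2M(|f|^q)(x)+2r^{q/2}\fint_{\Delta_r(x)}g^q$. For $r\le1$ the last term is at most $2M(g^q)(x)$. For $r\ge1$ it is at most $Cr^{(2-n)q/2}\|g\|_2^q\le C\|g\|_2^q$, by H\"older's inequality. Consequently
\begin{equation}\label{apriori}
m\le m_1+m_2+m_3,\qquad m_1\in L^{p/q},\quad m_2\in L^{2/q},\quad m_3\in L^\infty .
\end{equation}
In particular $m$ is finite a.e.

\smallskip
\noindent{\it Step 2: the bound for $m$.}
By Proposition~\ref{P:decay} below, there is a fixed $\theta\in(0,1)$ such that
\[
E_{\theta r}(x)\le\tfrac12E_r(x)+CH_r(x)\quad\text{for all $x$ and $r$.}
\]
Take the supremum over $r$, absorb $\frac12m$, and apply \eqref{Hbound}. This gives
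\[
m\le CM(|f|^q)+\zeta Mm\quad\text{a.e.},\qquad\zeta=C\|\nu\|_{\mathcal C}.
\]
Choose $K$ so small that $\zeta b\le\frac12$. Since $M$ is monotone and sublinear, iteration yields
\[
m\le C\sum_{j=0}^{k-1}\zeta^jM^{j+1}(|f|^q)+\zeta^kM^km\quad\text{a.e.}
\]
The three exponents in \eqref{apriori} lie in $[\ell_0,\infty]$, so each $\zeta^kM^km_i$ has norm $O(2^{-k})$ in the corresponding space. Thus $\zeta^kM^km\to0$ a.e., and we conclude that
\begin{equation}\label{mbound}
\|m\|_{p/q}\le2Cb\,\|f\|_p^q .
\end{equation}

\smallskip
\noindent{\it Step 3: from $m$ to $\tilde N_a$.}
In this step constants may also depend on $a$ and $L$. Let $Q=\rho(0,x)$ and $Y\in\Gamma_a(Q)$. Since $aL<1$, we have $|Y-Q|\le C\delta(Y)$. Therefore $\rho^{-1}(B_{\delta(Y)/2}(Y))$ lies in a cylinder
\[
W=(cr,r)\times\Delta_r(x),\qquad r\approx\delta(Y),
\]
where $c\in(0,1)$ is fixed. We use the embedding $W^{1,q}(W)\subset L^2(W)$, valid because $q\ge\frac{2n}{n+2}$, and then Lemma~\ref{L:energy} below on $T_{2r}(x)$ with $s=cr$:
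\[
\Big(\fint_W|v|^2\Big)^{q/2}\le C\fint_W\big(|v|^q+r^q|\nabla v|^q\big)\le C\big(E_{2r}(x)+H_{2r}(x)\big).
\]
By \eqref{Hbound} it follows that
\[
\tilde N_au(Q)^q\le C\big(m+M(|f|^q)+Mm\big)(x).
\]
Together with \eqref{mbound}, this proves \eqref{Main}. Finally, \eqref{ftc} gives
\[
\fint_{T_r(x)}|v-f(x)|\le\fint_{\Delta_r(x)}|f-f(x)|+r^{1/2}Mg(x).
\]
The right side tends to $0$ as $r\to0$ for a.e. $x$. Since $W\subset T_r(x)$, this proves \eqref{limit}.
\end{proof}

\section{A local energy estimate}\label{S4}

In the rest of the paper, $\mathcal L$ is an operator \eqref{ES} on a box $T_r(x)$ that satisfies \eqref{Ell} and $(i)$, with $t|B|$ bounded. A \emph{solution} is a function $v\in W^{1,2}(T_r(x);\R^N)$ with $\mathcal Lv=0$, and $f$ denotes its trace on $\Delta_r(x)$. By Hardy's inequality, the weak formulation extends to all test functions in $W^{1,2}_0(T_r(x))$.

\begin{lemma}\label{L:energy}
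If $v$ is a solution in $T_r(x)$ and $0<s<r/2$, then
\begin{equation}\label{energy}
\fint_{\Delta_{r/2}(x)}|v(s,\cdot)|^q+\frac sr\,r^{q-n}\int_{T_{r/2}(x)\cap\{t>s\}}|\nabla v|^q
\le C\Big(\frac srE_r(x)+H_r(x)\Big).
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $r=1$ and $x=0$. Choose a Lipschitz cutoff $0\le\eta\le1$ that equals $1$ on $T_{1/2}$, vanishes on the top and the side of $T_1$, and is independent of $t$ for $t\le\frac12$. For $\tau>0$ put
\[
\psi=\min\{t,s\},\quad\langle v\rangle=(|v|^2+\tau^2)^{1/2},\quad V=\langle v\rangle^{q-2}v,\quad\mathcal D=\langle v\rangle^{q-2}|\nabla v|^2 .
\]
Then $V\in W^{1,2}(T_1)$, $\mathcal D\in L^1(T_1)$ and $\psi\eta^2V\in W^{1,2}_0(T_1)$. We test the system with $\psi\eta^2V$. Since $(A\nabla v)_0=\partial_tv$ by $(i)$, the result is
\begin{multline}\label{tested}
\int\psi\eta^2A\nabla v\cdot\nabla V+\int_{\{t<s\}}\eta^2\,\partial_tv\cdot V\\
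=\int\psi\eta^2(B\nabla v)\cdot V-2\int\psi\eta\,\partial_i\eta\,(A\nabla v)_i\cdot V .
\end{multline}

The chain rule gives $|\nabla V-\langle v\rangle^{q-2}\nabla v|\le(2-q)\langle v\rangle^{q-2}|\nabla v|$. By \eqref{Ell} and \eqref{q}, therefore,
\[
A\nabla v\cdot\nabla V\ge\big(\lambda-(2-q)\Lambda\big)\mathcal D\ge\tfrac\lambda2\mathcal D .
\]
Next, $\partial_tv\cdot V=\frac1q\partial_t\langle v\rangle^q$, so the second integral in \eqref{tested} equals
\[
\frac1q\int_{\Delta_1}\eta(0,\cdot)^2\big(\langle v(s,\cdot)\rangle^q-\langle f\rangle^q\big).
\]
Lastly, $|\nabla v||V|\le\mathcal D^{1/2}|v|^{q/2}$ because $q<2$. Hence the right side of \eqref{tested} is at most
\[
\frac\lambda4\int\psi\eta^2\mathcal D+C\int_{T_1}\psi\big(|B|^2+1\big)|v|^q .
\]
Absorbing the first term and using $\psi\le t$ and $\psi\le s$, we obtain
\[
\int_{\Delta_{1/2}}|v(s,\cdot)|^q+s\int_{T_{1/2}\cap\{t>s\}}\mathcal D
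\le C\int_{\Delta_1}\langle f\rangle^q+C\int_{T_1}\big(t|B|^2+s\big)|v|^q .
\]
Now $|\nabla v|^q\le\mathcal D+\langle v\rangle^q$, as one sees by checking whether or not $|\nabla v|\le\langle v\rangle$. Insert this and let $\tau\to0$.
\end{proof}

\section{Decay of averages over Carleson boxes}\label{S5}

We need a weak form of the classical boundary regularity for constant coefficients. It too follows from Lemma~\ref{L:energy}. Put $r_0=2^{-n-2}$.

\begin{lemma}\label{L:const}
Let $A$ be a constant tensor satisfying \eqref{Ell} and $(i)$. Let $v\in W^{1,q}(T_{1/2})$ have zero trace on $\Delta_{1/2}$ and satisfy $\partial_i(A_{ij}\partial_jv)=0$ in the sense of distributions. Then
\[
|v(t,x)|^q\le C_0\,t^{q-1}\int_{T_{1/2}}|v|^q\quad\text{a.e. in }T_{r_0},
\]
where $C_0=C_0(\lambda,\Lambda,n,N)$.
\end{lemma}

\begin{proof}
Let $w$ be a mollification of $v$ in the variable $x$ alone, at a scale less than $\frac14$. On $T_{1/4}$, every tangential derivative $\partial_x^\gamma w$ solves the same system and has zero trace. Both $\partial_x^\gamma w$ and $\partial_t\partial_x^\gamma w$ lie in $L^q_tL^\infty_x$. So does $\partial_t^2\partial_x^\gamma w$, since by $(i)$
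\[
\partial_t^2w=-\sum_{i\ge1,\ j\ge0}A_{ij}\partial_i\partial_jw .
\]
Integrating in $t$, we see that each $\partial_x^\gamma w$ is Lipschitz. Lemma~\ref{L:energy} thus applies to it, with $H_r=0$. Dividing \eqref{energy} by $s$ and letting $s\to0$ gives
\[
\|\nabla\partial_x^\gamma w\|_{L^q(T_{r/2})}\le Cr^{-1}\|\partial_x^\gamma w\|_{L^q(T_r)},\qquad 0<r\le\tfrac14 .
\]
After at most $n$ applications of this estimate, we have
\[
\|\partial_t\partial_x^\gamma w\|_{L^q(T_{r_0})}\le C\|v\|_{L^q(T_{1/2})}\quad\text{for }|\gamma|\le n-1 .
\]
Since $W^{n-1,q}(\Delta_{r_0})\subset L^\infty(\Delta_{r_0})$, H\"older's inequality shows that in $T_{r_0}$
\[
|w(t,x)|\le\int_0^t\|\partial_tw(s,\cdot)\|_{L^\infty(\Delta_{r_0})}\,ds\le Ct^{1-1/q}\|v\|_{L^q(T_{1/2})}.
\]
The constant does not depend on the scale of mollification, which we now send to zero.
\end{proof}

\begin{proposition}\label{P:decay}
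There are $\theta\in(0,1)$, $\kappa>0$ and $C<\infty$, depending only on $\lambda,\Lambda,n,N$, such that if $t(|\nabla A|+|B|)\le\kappa$ in $T_r(x)$, then every solution in $T_r(x)$ satisfies
\[
E_{\theta r}(x)\le\tfrac12E_r(x)+CH_r(x).
\]
\end{proposition}

\begin{proof}
By scaling we may take $r=1$ and $x=0$. Fix $\theta\in(0,r_0)$ with $C_0|T_1|\theta^{q-1}\le\frac14$, and suppose that no $\kappa$ and $C$ work for this $\theta$. Then for every $k\geq1$ there are coefficients $A^k,B^k$ with $t(|\nabla A^k|+|B^k|)\le1/k$, and a solution $v_k$, for which
\[
\fint_{T_1}|v_k|^q=1,\qquad\fint_{T_\theta}|v_k|^q>\tfrac12+kh_k .
\]
Here $h_k$ is the quantity $H_1(0)$ formed with $v_k$ and $B^k$. The mean over $T_\theta$ is at most $\theta^{-n}$, so $h_k\to0$. For $0<s<\frac12$, Lemma~\ref{L:energy} gives
\begin{equation}\label{two}
\int_{T_{1/2}\cap\{t<s\}}|v_k|^q\le Cs(s+h_k),\qquad
\int_{T_{1/2}\cap\{t>s\}}|\nabla v_k|^q\le C\Big(1+\frac{h_k}s\Big),
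\end{equation}
where the first bound comes from integrating \eqref{energy} over heights below $s$.

By the second bound, Rellich's theorem and a diagonal argument, a subsequence of $v_k$ converges to a function $v$, weakly in $W^{1,q}$ and strongly in $L^q$, on every set $T_{1/2}\cap\{t>s\}$. By the first bound, the convergence is strong in $L^q(T_{1/2})$. In particular
\begin{equation}\label{contra}
\int_{T_{1/2}}|v|^q\le|T_1|,\qquad\fint_{T_\theta}|v|^q\ge\tfrac12 .
\end{equation}
Letting $k\to\infty$ in \eqref{two}, we find that
\[
\int_{T_{1/2}}|\nabla v|^q\le C,\qquad\frac1s\int_{T_{1/2}\cap\{t<s\}}|v|^q\le Cs .
\]
Thus $v\in W^{1,q}(T_{1/2})$, and $v$ has zero trace on $\Delta_{1/2}$.

On each set $T_1\cap\{t>s\}$, both $\nabla A^k$ and $B^k$ tend uniformly to $0$. Along a further subsequence, $A^k$ therefore converges uniformly on these sets to a constant tensor $A$ satisfying \eqref{Ell} and $(i)$. Passing to the limit in the weak formulation gives $\partial_i(A_{ij}\partial_jv)=0$ in $T_{1/2}$. Lemma~\ref{L:const} now yields
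\[
\fint_{T_\theta}|v|^q\le C_0\,\theta^{q-1}|T_1|\le\tfrac14,
\]
which contradicts \eqref{contra}.
\end{proof}

\end{document}
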